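\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=21.5cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\sphere}{\mathbb S}

\title[The Second Gap in $\sphere^5$]{The Second Gap for Minimal Hypersurfaces in $\sphere^5$ with a Constant Number of Principal Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a closed minimal hypersurface of \(\sphere^5(1)\) whose second fundamental form has constant squared norm \(S\), and whose number of distinct principal curvatures is the same at every point. We show that \(S>4\) forces \(S>9\). This answers the second gap problem for such hypersurfaces, with no condition on the higher mean curvatures. The same method shows that a closed minimal hypersurface of \(\sphere^4(1)\) with \(3\le S\le 6\), where \(S\) may vary, is a Clifford or a Cartan hypersurface if its Gauss--Kronecker curvature satisfies \(|K|\le 1/\sqrt2\).
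\end{abstract}

\maketitle

\section{Introduction}

Consider a closed minimal hypersurface \(M^n\) of \(\sphere^{n+1}(1)\) with shape operator \(h\), and put \(S=\tr h^2\) and \(f_k=\tr h^k\). Its scalar curvature is \(R=n(n-1)-S\). The strong form of Chern's conjecture predicts that \(M\) is isoparametric whenever \(S\) is constant. Minimal isoparametric hypersurfaces satisfy \(S=(g-1)n\), where \(g\) counts the distinct principal curvatures \cite{PT1}. By the work of Simons \cite{Simons}, Chern--do Carmo--Kobayashi \cite{CdCK} and Lawson \cite{Lawson}, only the equator and the Clifford hypersurfaces have \(S\le n\). The \emph{second gap problem} asks whether the interval \((n,2n)\) is also free of constant values of \(S\).

For \(n=3\), Peng--Terng \cite{PT1} answered this question and Chang \cite{Chang1} proved the full conjecture. For \(n\ge4\) the problem is open. After the estimates in \cite{PT1,YC,SY,CLWY}, Li--Xu--Xu--Zhao \cite{LXXZ} excluded the range \(n<S\le\frac85n\). In dimension four their result gives \(S>\frac{32}{5}\), while the problem asks for \(S\ge8\).

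More is known when further curvature functions are constant. Extending a method of de Almeida--Brito \cite{AB}, Tang--Wei--Yan \cite{TWY} proved that a closed hypersurface with \(n\) distinct principal curvatures, \(R\ge0\), and constant \(f_1,\dots,f_{n-1}\) is isoparametric. Tang--Yan \cite{TY} removed the distinctness assumption. For minimal hypersurfaces of \(\sphere^5(1)\) with constant \(S\), He--Xu--Zhao \cite{HXZ} proved the conjecture when \(f_3\) is constant, and Ge--Liu--Luo--Yan \cite{GLLY} and Deng--Kou \cite{DK} proved it when the Gauss--Kronecker curvature is constant. In all these results the principal curvatures depend on a single function on \(M\).

If \(n=4\) and only \(S\) is constant, they depend on two functions, \(f_3\) and \(f_4\). We allow both to vary, and assume instead that the multiplicities do not change. All hypersurfaces below are connected and immersed. After passing to a double cover, we may choose a global unit normal.

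\begin{theorem}\label{thm:main}
Let \(M^4\) be a closed minimal hypersurface of \(\sphere^5(1)\) with constant \(S\). Assume that the number \(g\) of distinct principal curvatures is the same at every point. If \(S>4\), then \(g=4\) and \(S>9\).
\end{theorem}

So the second gap problem has an affirmative answer in this class, and the members of the class with \(S\le9\) are the equator and the two Clifford hypersurfaces. The case \(g=3\) is covered by a theorem of Chang \cite{Chang2}. The new case is \(g=4\).

In dimension three, two free functions appear once \(S\) is allowed to vary. This is the setting of the pinching problem that goes back to Peng--Terng \cite{PT2}: does \(n\le S\le2n\) force \(S\) to be constant? It is known to do so on shorter intervals \([n,n+\delta(n)]\); see \cite{PT2,DX,LXX}. Our second result treats the whole interval for \(n=3\) under an extra condition. In this dimension the Gauss--Kronecker curvature is \(K=f_3/3\), and we put
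\begin{equation}\label{eq:D}
 D=S^3-6f_3^2=2\prod_{i<j}(\lambda_i-\lambda_j)^2,
\end{equation}
where the \(\lambda_i\) are the principal curvatures.

\begin{theorem}\label{thm:three}
Let \(M^3\) be a closed minimal hypersurface of \(\sphere^4(1)\) with \(3\le S\le6\). Assume that \(|K|\le1/\sqrt2\) or, more generally, that
\begin{equation}\label{eq:hyp}
 |\nabla S|^2\le\Lambda D\qquad\text{for some constant }\Lambda.
\end{equation}
Then either \(S\equiv3\) and the image is the Clifford hypersurface, or \(S\equiv6\) and the image is the minimal Cartan hypersurface.
\end{theorem}

The Clifford hypersurface has \(|K|=1/\sqrt2\) and the Cartan hypersurface has \(K=0\), so both alternatives occur. Condition \eqref{eq:hyp} also holds if \(S\) is constant, which is the case treated in \cite{AB}, or if the principal curvatures are everywhere distinct.

\begin{remark}
Neither problem is solved here in full. Theorem~\ref{thm:main} does not cover hypersurfaces on which the multiplicities change, and it does not reach the value \(S=12\) predicted by Chern's conjecture for \(g=4\). We do not know how to remove \eqref{eq:hyp} from Theorem~\ref{thm:three}.
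\end{remark}

Both proofs use the vector field \(V=\sum_i\nabla_{e_i}e_i\) of a principal frame. Up to a constant factor, it is dual to the differential form of \cite{AB,TWY}. Its divergence is \(R/2\) plus a quadratic form in the derivatives of the principal curvatures. With two free functions this form is indefinite, and its coefficients have poles where principal curvatures meet. We multiply \(V\) by a weight that cancels these poles. The weight is \(S^{1/3}\) for \(n=3\), and a multiple of \(|W|^{2/3}\) for \(n=4\), where \(W\) is the Weyl tensor. The resulting form is nonnegative for \(n=3\). For \(n=4\) it is bounded below by a small negative multiple of \(|\nabla h|^2\), which is known from Simons' identity. Other weighted forms were used in \cite{GLLY} for constant Gauss--Kronecker curvature, and the power \(2/3\) of the Weyl curvature is familiar from Derdzi\'nski's work \cite{Der} on Einstein four-manifolds.

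We recall the divergence of \(V\) in Section~\ref{sec:prelim} and compute its weighted versions in Section~\ref{sec:weighted}. The two pointwise estimates that we need are in Section~\ref{sec:algebra}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Frame identities and a preliminary lemma}\label{sec:prelim}

We write \(h_{ijk}=\nabla_kh_{ij}\). This tensor is fully symmetric by the Codazzi equation. When \(S\) is constant, Simons' identity \cite{Simons} reads
\begin{equation}\label{eq:simons}
 |\nabla h|^2=S(S-n).
\end{equation}

Let \(\Omega\subset M\) be the open set where the \(n\) principal curvatures are distinct. Near each point of \(\Omega\) there is a smooth orthonormal frame with \(he_i=\lambda_ie_i\). Differentiating this relation gives
\begin{equation}\label{eq:connection}
 h_{iik}=e_k(\lambda_i),\qquad
 h_{ijk}=(\lambda_i-\lambda_j)\langle\nabla_{e_k}e_i,e_j\rangle\quad(i\ne j).
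\end{equation}
For \(i\ne k\) put
\[
 a_{ik}=\langle\nabla_{e_i}e_i,e_k\rangle=\frac{h_{iik}}{\lambda_i-\lambda_k}.
\]
The vector field
\[
 V=\sum_i\nabla_{e_i}e_i=\sum_kV_ke_k,\qquad V_k=\sum_{i\ne k}a_{ik},
\]
does not depend on the order or the signs of the \(e_i\). It is therefore defined and smooth on all of \(\Omega\). The next formula is the one underlying \cite{AB,TWY}. We include a proof.

\begin{lemma}\label{lem:div}
On \(\Omega\),
\begin{equation}\label{eq:div}
 \Div V=\frac R2-\sum_kE_k,\qquad\text{where}\quad
 E_k=\sum_{\substack{i<j\\ i,j\ne k}}a_{ik}a_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
Every vector field \(X\) satisfies the Weitzenb\"ock identity
\[
 \Div\bigl(\nabla_XX-(\Div X)X\bigr)
 =\Ric(X,X)+\tr(\nabla X\circ\nabla X)-(\Div X)^2.
\]
Take \(X=e_k\) and sum over \(k\). Since \(\Div e_k=-V_k\), the left-hand sides add up to \(2\Div V\). By \eqref{eq:connection},
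\[
 \tr(\nabla e_k\circ\nabla e_k)
 =\sum_{i\ne k}a_{ik}^2
 +2\sum_{\substack{i<j\\ i,j\ne k}}
 \frac{h_{ijk}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}.
\]
The last term disappears in the sum over \(k\), because the cyclic sum of \((\lambda_k-\lambda_i)^{-1}(\lambda_k-\lambda_j)^{-1}\) over three distinct indices is zero. Finally, \(\sum_{i\ne k}a_{ik}^2-V_k^2=-2E_k\).
\end{proof}

\section{Weighted divergence formulas}\label{sec:weighted}

We begin with dimension three, where \(S\) need not be constant.

\begin{proposition}\label{prop:three}
For a minimal hypersurface of \(\sphere^4(1)\), we have on \(\Omega\)
\begin{equation}\label{eq:weighted-three}
 \Div\bigl(S^{1/3}V\bigr)
 =\frac12S^{1/3}(6-S)+\frac13S^{-2/3}\sum_i|\nabla\lambda_i|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let \(\{i,j,k\}=\{1,2,3\}\), and write \(d_l=\lambda_l-\lambda_k\) and \(z_l=h_{llk}\). Minimality gives \(z_k=-z_i-z_j\) and
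\[
 \tfrac32S=d_i^2-d_id_j+d_j^2,\qquad \tfrac12e_k(S)=d_iz_i+d_jz_j.
\]
Hence
\begin{align*}
 \tfrac12e_k(S)V_k-\tfrac32SE_k
 &=(d_iz_i+d_jz_j)\Bigl(\frac{z_i}{d_i}+\frac{z_j}{d_j}\Bigr)
 -(d_i^2-d_id_j+d_j^2)\frac{z_iz_j}{d_id_j}\\
 &=z_i^2+z_iz_j+z_j^2=\tfrac12(z_1^2+z_2^2+z_3^2).
\end{align*}
Multiply by \(\frac23S^{-2/3}\), sum over \(k\), and apply Lemma~\ref{lem:div} with \(R=6-S\).
\end{proof}

For the rest of this section, let \(n=4\) and let \(S\) be constant. Define
\begin{equation}\label{eq:I}
 I=\frac12\Bigl[(\lambda_1-\lambda_2)^2(\lambda_3-\lambda_4)^2
 +(\lambda_1-\lambda_3)^2(\lambda_2-\lambda_4)^2
 +(\lambda_1-\lambda_4)^2(\lambda_2-\lambda_3)^2\Bigr].
\end{equation}
This function is positive on \(\Omega\). As a symmetric quartic in variables with zero sum, it is a linear combination of \(S^2\) and \(f_4\). Evaluation at \((1,1,-1,-1)\) and \((3,-1,-1,-1)\) determines the coefficients:
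\begin{equation}\label{eq:I-f4}
 I=\frac74S^2-3f_4.
\end{equation}
In terms of the Weyl tensor, \(I=\frac34|W|^2\). Since \(R=12-S\), Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:weighted-four}
 \Div\bigl(I^{1/3}V\bigr)=\frac12I^{1/3}(12-S)+I^{-2/3}\sum_kF_k,
 \qquad F_k=\frac13e_k(I)V_k-IE_k.
\end{equation}

The principal curvatures have not been ordered, so it is enough to study \(F_4\). Put
\[
 d_j=\lambda_j-\lambda_4,\qquad z_j=h_{jj4}\quad(j=1,2,3),\qquad z=h_{444},
\]
and let \(\sigma_1,\sigma_2\) be the first two elementary symmetric functions of \(d_1,d_2,d_3\). The equations \(e_4(\tr h)=e_4(S)=0\) become
\begin{equation}\label{eq:constraints}
 z=-(z_1+z_2+z_3),\qquad d_1z_1+d_2z_2+d_3z_3=0.
\end{equation}
The next lemma shows that the denominators in \(F_4\) cancel.

\begin{lemma}\label{lem:F}
With this notation,
\begin{equation}\label{eq:F}
 F_4=-(\sigma_1^2-3\sigma_2)\sum_{i<j}z_iz_j
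 +(\sigma_1^2-5\sigma_2)z^2+4z\sum_jd_j^2z_j.
\end{equation}
\end{lemma}

\begin{proof}
We have \(\lambda_4=-\sigma_1/4\). By \eqref{eq:I-f4} and \eqref{eq:constraints},
\[
 \frac13e_4(I)=-4\sum_j(\lambda_j^3-\lambda_4^3)z_j
 =\sum_j(3\sigma_1d_j^2-4d_j^3)z_j.
\]
Thus both sides of \eqref{eq:F} are quadratic forms in \((z_1,z_2,z_3)\) on the plane \(\sum_jd_jz_j=0\). No \(d_j\) vanishes, so the vectors
\[
 (d_2,-d_1,0),\qquad(d_3,0,-d_1),\qquad(0,d_3,-d_2)
\]
span three different lines in this plane. A quadratic form on a plane is determined by its values on three lines. By symmetry, we need only compare the two sides on the first vector.

Write \((d_1,d_2,d_3)=(a,b,c)\) and take \((z_1,z_2,z_3)=(b,-a,0)\). Then \(z=a-b\), \(\sum_jd_j^2z_j=ab(a-b)\), and
\[
 \frac13e_4(I)=-ab(a-b)(a+b-3c),\qquad
 V_4=\frac{b^2-a^2}{ab},\qquad E_4=-1.
\]
By \eqref{eq:I}, \(I=(a^2-ab+b^2)c^2-ab(a+b)c+a^2b^2\). The left-hand side of \eqref{eq:F} is
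\[
 (a-b)^2(a+b)(a+b-3c)+I,
\]
and the right-hand side is
\[
 ab\bigl(a^2-ab+b^2-(a+b)c+c^2\bigr)
 +(a-b)^2\bigl(a^2+ab+b^2-3(a+b)c+c^2\bigr).
\]
Both are equal to
\[
 (a^2-ab+b^2)c^2-(a+b)\bigl(3(a-b)^2+ab\bigr)c+(a^2-b^2)^2+a^2b^2.\qedhere
\]
\end{proof}

\section{Algebraic estimates}\label{sec:algebra}

We first compare \(F_k\) with
\[
 N_k=h_{kkk}^2+3\sum_{j\ne k}h_{jjk}^2.
\]
By the symmetry of \(\nabla h\),
\begin{equation}\label{eq:N}
 \sum_kN_k=|\nabla h|^2-6\sum_{i<j<k}h_{ijk}^2\le|\nabla h|^2.
\end{equation}

\begin{lemma}\label{lem:positive}
Let \(n=4\) and let \(S\) be constant. At every point of \(\Omega\) and for every \(k\),
\[
 F_k+\frac{3I}{10S}N_k\ge0.
\]
Equality holds only if \(e_k(\lambda_i)=0\) for all \(i\).
\end{lemma}

\begin{proof}
We may take \(k=4\). Write
\[
 d_j=m+\mu_j,\qquad z_j=-\frac z3+\zeta_j,\qquad
 \sum_j\mu_j=\sum_j\zeta_j=0.
\]
The vector \(\mu\) is nonzero. By \eqref{eq:F}, the expression to be estimated is homogeneous of degree two in the \(d_j\), so we may normalize \(|\mu|^2=6\). Then \(\sum_j\mu_j^4=18\). The vector \(\nu\) with components \(\nu_j=\mu_j^2-2\) has zero sum and \(|\nu|^2=6\). Let \(\gamma\in[-1,1]\) be the cosine of the angle between \(\mu\) and \(\nu\). Since \(\langle\mu,\nu\rangle=3\mu_1\mu_2\mu_3\), we have \(\mu_1\mu_2\mu_3=2\gamma\). Therefore
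\[
 \sigma_1=3m,\qquad\sigma_2=3m^2-3,\qquad d_1d_2d_3=m^3-3m+2\gamma.
\]
Using \(S=\sum_jd_j^2-\frac14\sigma_1^2\) and \(I=\sigma_2^2-3\sigma_1d_1d_2d_3\), we find
\[
 S=\frac34(m^2+8),\qquad I=9(m^2+1-2m\gamma).
\]
Set \(\delta=I/(12S)>0\). The last two formulas give
\begin{equation}\label{eq:delta}
 2m\gamma=m^2+1-\delta(m^2+8).
\end{equation}

By \eqref{eq:constraints},
\[
 \langle\mu,\zeta\rangle=mz,\qquad
 \sum_{i<j}z_iz_j=\frac{z^2}3-\frac{|\zeta|^2}2,\qquad
 \sum_jd_j^2z_j=\langle\nu,\zeta\rangle+(m^2-2)z.
\]
Thus Lemma~\ref{lem:F} and the definition of \(N_4\) take the form
\[
 F_4=\frac92|\zeta|^2+4z\langle\nu,\zeta\rangle+(4-2m^2)z^2,
 \qquad N_4=3|\zeta|^2+2z^2.
\]
In the plane of vectors with zero sum, choose a unit vector \(\xi\perp\mu\) with \(\langle\nu,\xi\rangle\ge0\). Then \(\zeta=\frac16mz\,\mu+\beta\xi\) for some \(\beta\in\mathbb R\), and
\[
 |\zeta|^2=\frac16m^2z^2+\beta^2,\qquad
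 \langle\nu,\zeta\rangle=m\gamma z+\sqrt{6(1-\gamma^2)}\,\beta.
\]
It follows that
\begin{align*}
 F_4&=\frac92\beta^2+4\sqrt{6(1-\gamma^2)}\,\beta z
 +\Bigl(4+4m\gamma-\frac54m^2\Bigr)z^2,\\
 N_4&=3\beta^2+\Bigl(2+\frac12m^2\Bigr)z^2.
\end{align*}
Since \(3I/(10S)=18\delta/5\), equation \eqref{eq:delta} now gives
\begin{equation}\label{eq:binary}
 F_4+\frac{3I}{10S}N_4=A\beta^2+4\sqrt{6(1-\gamma^2)}\,\beta z+Bz^2,
\end{equation}
where
\[
 A=\frac9{10}(5+12\delta)>0,\qquad
 B=\frac1{20}\bigl((15-4\delta)m^2+120-176\delta\bigr).
\]

It remains to show that \(AB-24(1-\gamma^2)>0\). We have
\[
 \frac{200}3AB=(225+480\delta-144\delta^2)m^2+1800+1680\delta-6336\delta^2.
\]
On the other hand, \eqref{eq:delta} implies
\[
 1600(1-\gamma^2)=(800\delta-400\delta^2)m^2+1600+800\delta-6400\delta^2
 -400(2\gamma+\delta m)^2.
\]
Subtracting, we obtain
\begin{align*}
 \frac{200}3\bigl(AB-24(1-\gamma^2)\bigr)
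 ={}&400(2\gamma+\delta m)^2+\bigl((16\delta-10)^2+125\bigr)m^2\\
 &+200+880\delta+64\delta^2,
\end{align*}
which is positive. So the form \eqref{eq:binary} is positive definite. It vanishes only for \(\beta=z=0\), and then \(z_1=z_2=z_3=0\) as well.
\end{proof}

The second estimate controls \(V\) near the boundary of \(\Omega\) in dimension three.

\begin{lemma}\label{lem:boundary}
Let \(M^3\) be a closed minimal hypersurface of \(\sphere^4(1)\) with \(3\le S\le6\). There is a constant \(C\), depending on \(M\), such that
\[
 \langle\nabla D,V\rangle\ge-C\bigl(|\nabla S|^2+D\bigr)\qquad\text{on }\Omega.
\]
\end{lemma}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop:three}, and put
\[
 p=d_id_j,\qquad q=\lambda_i-\lambda_j,\qquad
 s=\tfrac12e_k(S),\qquad\eta=3\lambda_kz_k-s.
\]
Then
\[
 p=3\lambda_k^2-\tfrac12S,\qquad q^2=\tfrac32S-p,\qquad D=2p^2q^2.
\]
Since \(d_i+d_j=-3\lambda_k\) and \(s=d_iz_i+d_jz_j\), we have \(pV_k=d_jz_i+d_iz_j=\eta\). Differentiating the formulas for \(p\) and \(q^2\) gives
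\begin{equation}\label{eq:pq}
 e_k(p)=2\eta+s,\qquad e_k(q^2)=2(s-\eta).
\end{equation}
Hence \(e_k(D)=p\bigl(12(S-p)\eta+6Ss\bigr)\), and
\begin{equation}\label{eq:DV}
 e_k(D)V_k=12(S-p)\eta^2+6Ss\eta.
\end{equation}

If \(p\le S/2\), the right-hand side is at least \(6S(\eta^2+s\eta)\ge-\frac32Ss^2\).

If \(p>S/2\), then \(q^2\le2D/S^2\le D\). By \eqref{eq:pq}, \(\eta=s-q(z_i-z_j)\). As \(|\nabla h|\) is bounded on \(M\), we get \(\eta^2\le C_1(s^2+D)\) with a constant \(C_1\). The coefficients in \eqref{eq:DV} are bounded, so \(|e_k(D)V_k|\le C_2(s^2+D)\) with a constant \(C_2\).

Summing over \(k\) proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:three}}\label{sec:proofs}

In dimension four, known results reduce the problem to \(\Omega=M\), and we can integrate \eqref{eq:weighted-four} directly. In dimension three we integrate \eqref{eq:weighted-three} against a cutoff function, as is done for constant \(S\) in \cite{AB,TY}.

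\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(g\) is constant and \(M\) is connected, the multiplicities are constant. If \(g\le2\), the equations \(\tr h=0\) and \(\tr h^2=S\) make the principal curvatures constant. Then \(S=4(g-1)\le4\), contrary to the hypothesis.

Chang \cite{Chang2} proved that a closed hypersurface of \(\sphere^{n+1}(1)\) with constant mean curvature, constant scalar curvature and three distinct principal curvatures at every point is isoparametric. By Cartan \cite{Cartan}, such hypersurfaces exist only for \(n=3,6,12,24\). Hence \(g\ne3\).

Thus \(g=4\) and \(\Omega=M\), so the vector field \(I^{1/3}V\) is smooth on \(M\). By \eqref{eq:weighted-four}, \eqref{eq:N} and \eqref{eq:simons},
\[
 \Div\bigl(I^{1/3}V\bigr)\ge
 I^{1/3}\Bigl(\frac{12-S}2-\frac{3(S-4)}{10}\Bigr)
 +I^{-2/3}\sum_k\Bigl(F_k+\frac{3I}{10S}N_k\Bigr).
\]
The divergence theorem gives
\begin{equation}\label{eq:final}
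 \frac45(S-9)\int_MI^{1/3}\ge
 \int_MI^{-2/3}\sum_k\Bigl(F_k+\frac{3I}{10S}N_k\Bigr).
\end{equation}
Suppose that \(S\le9\). By Lemma~\ref{lem:positive}, the integrand on the right of \eqref{eq:final} vanishes, and all principal curvatures are constant. Then \(V=0\) and \(E_k=0\) for every \(k\), so \eqref{eq:div} gives \(R=0\). This means that \(S=12\), a contradiction. Therefore \(S>9\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first check that \(|K|\le1/\sqrt2\) implies \eqref{eq:hyp}. Taylor's formula along geodesics shows that a smooth function \(\varphi\ge0\) on a closed manifold satisfies \(|\nabla\varphi|^2\le2\varphi\max_M|\nabla^2\varphi|\). Apply this to \(\varphi=S-3\). Since \(6f_3^2=54K^2\le27\), we have \(D\ge S^3-27\ge27(S-3)\), and \eqref{eq:hyp} follows.

Now assume \eqref{eq:hyp}, and note that \(\Omega=\{D>0\}\) by \eqref{eq:D}. If \(\Omega\) is empty, then \(S\) is constant by \eqref{eq:hyp}, and so is \(f_3^2=S^3/6\). Thus \(M\) has two distinct constant principal curvatures. Its image is the Clifford hypersurface, and \(S=3\).

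Suppose that \(\Omega\) is not empty. Choose a smooth nondecreasing function \(\chi\) with \(\chi=0\) on \((-\infty,1]\) and \(\chi=1\) on \([2,\infty)\). For \(\varepsilon>0\), the vector field \(\chi(D/\varepsilon)S^{1/3}V\) has compact support in \(\Omega\). By the divergence theorem, Lemma~\ref{lem:boundary} and \eqref{eq:hyp},
\begin{align*}
 \int_\Omega\chi(D/\varepsilon)\Div\bigl(S^{1/3}V\bigr)
 &=-\frac1\varepsilon\int_\Omega\chi'(D/\varepsilon)S^{1/3}\langle\nabla D,V\rangle\\
 &\le C'\Vol\{0<D\le2\varepsilon\},
\end{align*}
where \(C'\) does not depend on \(\varepsilon\). The sets on the right decrease to the empty set as \(\varepsilon\to0\), so their volumes tend to zero.

Since \(S\le6\), both terms on the right of \eqref{eq:weighted-three} are nonnegative. By monotone convergence they vanish on \(\Omega\). Hence \(S=6\) on \(\Omega\), and the principal curvatures are locally constant there. On a component of \(\Omega\), the function \(D\) is then a positive constant, so this component is closed in \(M\). As \(M\) is connected, \(\Omega=M\).

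Thus \(M\) is a closed minimal hypersurface with three distinct constant principal curvatures. By Cartan's classification \cite{Cartan}, its image is the minimal Cartan hypersurface.
\end{proof}

\end{document}
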